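\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}\def\cL{\mathcal{L}}\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}\def\cX{\mathcal{X}}\def\cY{\mathcal{Y}}
\def\de{\delta}\def\De{\Delta}\def\la{\lambda}\def\om{\omega}
\def\al{\alpha}\def\be{\beta}\def\ep{\epsilon}\def\Ga{\Gamma}

\title[Conformal operators on forms beyond Einstein manifolds]
{Conformal operators on forms and conformal harmonics beyond Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gover and \v Silhan computed the Q-operators, gauge operators and detour
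operators of Branson and Gover on Einstein manifolds. They deduced that on a
compact Riemannian Einstein manifold every de Rham class contains a conformal
harmonic. We give formulae for these operators that hold for all metrics, in all
signatures. We then determine which conformal Hodge theories occur. On any closed
connected manifold of even dimension, and in any positive degree below the middle
one, the map from conformal harmonics to cohomology can have any subspace as its
image. The invariant pairing on that subspace is arbitrary, and the kernel can
have any dimension not less than the codimension of the image. In particular the
map, recently shown to be bijective for generic metrics, need not be surjective.
\end{abstract}

\maketitle

\section{Introduction}

Hodge theory selects one form from each de Rham class of a closed Riemannian
manifold. Away from the middle degree, the selection generally changes when the
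metric is rescaled. In even dimensions $n\geq4$ Branson and Gover \cite{BG} found
a conformally invariant substitute, extending the four-dimensional work of
Eastwood and Singer \cite{ES}.

Their theory rests on natural operators $Q_k$ of order $n-2k$ on closed
$k$-forms, with $Q_01$ the Q-curvature. These give the gauge operators
$G_k=\de Q_k$ and the detour operators $L_{k-1}=\de Q_kd$. The closed forms
annihilated by $G_k$ make up the conformally invariant space $\cH^k_G$ of
\emph{conformal harmonics}. With $H^{k}_L=\cN(L_k)/\mathcal R(d)$ there is an
exact sequence
\begin{equation}\label{seq}
0\to H^{k-1}\to H^{k-1}_L\to\cH^k_G\to H^k .
\end{equation}
A structure is \emph{$(k-1)$-regular} if the last map is onto, and
\emph{strongly} so if that map is bijective. On closed manifolds
$\int\langle u,Q_kw\rangle$ is a conformally invariant pairing on $\cH^k_G$
\cite{BG2}.

The main theorem of Gover and \v Silhan \cite{GS} states that, for an Einstein
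metric,
\begin{equation}\label{prod}
Q_k=\prod_{i=1}^{n/2-k}\Bigl(d\de+\frac{2i(n-2k-i+1)}{n}J\Bigr),
\end{equation}
where $J$ is the trace of the Schouten tensor. From this they prove regularity
for compact Riemannian Einstein manifolds and compute the pairing. They record as
open the question of whether regularity always holds.

The factorisation was later extended to weighted forms \cite{GS2} and rederived
from the Poincar\'e metric \cite{FS}, still for Einstein metrics. For general
metrics Aubry and Guillarmou \cite{AG} characterised the operators by a boundary
problem, and proved regularity when $Q_k\geq0$. The strongest result known to us
is due to Chen, Kao and Lien \cite{CKL}: strong regularity holds on an open dense
set of metrics. This settled a conjecture of Branson and Gover (see
\cite[Conjecture 3.3]{CG}). Strong regularity can fail, as in an example of Singer
recalled in \cite{CKL}. We know of no earlier example in which regularity fails.

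Here we remove the Einstein hypothesis from the formula, and find out what becomes
of its consequences. Theorem \ref{formula} expresses $Q_k$, $G_k$ and $L_k$, for
every metric, as explicit sums of ordered products of operators of order zero and
two. The coefficients of these factors are read off from the Poincar\'e metric.
For Einstein metrics the sum for $Q_k$ collapses to \eqref{prod}. For $k=0$ it is
the formula of Graham and Juhl \cite{GJ}, and its shape is akin to Juhl's formulae
for the GJMS operators \cite{J}. It implies that conformal harmonics have the
unique continuation property.

The main result is Theorem \ref{main}. Let $M$ be closed and connected, and let
$1\leq k\leq n/2-1$. A metric determines three pieces of data: the image $H'$ of
$\cH^k_G\to H^k$, the pairing induced on $H'$, and the dimension $m$ of the
kernel. Fredholm theory gives $m\geq\operatorname{codim}H'$. We prove that
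\emph{there is no other constraint}. Thus the regularity question has a negative
answer on every such $M$ with $H^k\neq0$, and the genericity hypothesis in
\cite{CKL} cannot be dropped on any of them. It can even happen that no nonzero
class contains a conformal harmonic.

The metrics are built by inserting small, nearly resonant pieces. That rescaled
resonances give point interactions, which combine by a multiple scattering
formula, is familiar for Schr\"odinger operators \cite{AGHH}. Passing from
approximate to exact spectral data by a stability argument goes back to Colin de
Verdi\`ere \cite{CdV}. The periodic metrics in Lemma \ref{negative} are of the
kind used in \cite{CKL}.

Section \ref{back} collects the facts we quote, and Section \ref{ops} derives the
formulae. In Section \ref{bubbles} we show that local changes of a flat metric
can imitate any point interaction of rank one. Section \ref{compact} applies this
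on closed manifolds.

\section{Background: Poincar\'e metrics and conformal geometry}\label{back}

Throughout, $n\geq4$ is even, $0\leq k\leq n/2-1$, and
$$p:=n/2-k,\qquad \De:=d\de+\de d .$$
Densities are trivialised by the metric $g$, and nonzero constant factors in the
definitions of $G_k$ and $L_k$ are ignored. By \cite[Theorem 2.8]{BG}, $Q_k$ is
natural and formally self-adjoint, and $G_k$ is the formal adjoint of $Q_kd$. For
closed $w$, a conformal change alters $Q_kw$ by a term in the range of $\de$. So
$$q_g(u,w):=\int\langle u,Q_kw\rangle\,dv_g$$
is a conformally invariant symmetric form on compactly supported closed
$k$-forms.

Write the Poincar\'e metric of $g$ as $g_+=r^{-2}(dr^2+g_s)$, where $s=r^2/4$.
Then $g_s=g-4sP+\cdots$, with $P$ the Schouten tensor. The metric $g$ determines
$g_s$ through order $s^{n/2-1}$, and its volume form through order $s^{n/2}$
\cite{FG}. A dot denotes $\partial_s$, we put $\theta=s\partial_s$, and $[s^a]$
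extracts a Taylor coefficient. Define symmetric endomorphisms $S_j(s)$ of the
bundle of $j$-forms by
$$\langle S_ju,v\rangle_g\,dv_g=\langle u,v\rangle_{g_s}\,dv_{g_s}.$$
The symbols $d,\de$ refer to $(M,g)$, and $d_+,\de_+,\De_+$ to $g_+$.

For a $(k+1)$-form $\om=\om_t+ds\wedge\om_n$, the density $|\om|^2dv_{g_+}$ is a
constant multiple of
$s^{-p}\bigl(\langle S_{k+1}\om_t,\om_t\rangle+s\langle S_k\om_n,\om_n\rangle\bigr)ds\,dv_g$.
Integration by parts gives
\begin{equation}\label{div}
\begin{split}
S_k(\de_+\om)_t&=4s\,\de S_{k+1}\om_t-4s^{p+1}\partial_s(s^{1-p}S_k\om_n),\\
S_{k-1}(\de_+\om)_n&=-4s\,\de S_k\om_n .
\end{split}
\end{equation}

We use the following description of $Q_k$, from \cite[Theorem 1.2(ii) and
Section 3]{AG}. Orders of vanishing refer to $ds/s$ and a coframe on $M$.

\medskip\noindent
(AG) \emph{Let $p\geq2$ and let $w$ be a closed $k$-form. Let $\om$ be a closed
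$(k+1)$-form, with an expansion in powers of $s$ and $\log s$, such that
$\om=\frac{ds}s\wedge w+O(s)$ and $\De_+\om=O(s^{p+1}\log s)$. Then the
coefficient of $s^p\log s\,\frac{ds}s$ in $\om$ is a universal nonzero multiple
of $Q_kw$.}
\medskip

In \cite{AG} the form $\om$ is exactly harmonic, but an approximate solution has
the same logarithmic coefficient. Indeed the indicial factor on the normal part
at order $s^j$ is a multiple of $j(p-j)$, and for $j>0$ closedness determines the
tangential part from the normal part. For $p=1$ we use instead the known formula
$Q_k=d\de+2J-4P\sharp$, where $\sharp$ is the action as a derivation
\cite{BG,Go}.

\section{General metrics: Q-operators, gauge operators and detour complexes}
\label{ops}

The building blocks act on $k$-forms. For $a\geq0$ and $b\geq1$ they are
\begin{align*}
X_a&=[s^a]S_k,& D_b&=d\,\bigl([s^{b-1}]S_{k-1}^{-1}\bigr)\,\de,\\
\bar X_a&=[s^a]S_k^{-1},& \bar D_b&=\de\,\bigl([s^{b-1}]S_{k+1}\bigr)\,d,
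\end{align*}
with $D_b=0$ if $k=0$. For integer sequences $\al,\be$ of length $l$ put
$$c_{\al\be}=\prod_{i=1}^l\frac{-1}{\be_i(p-\al_i)} .$$
For $0\leq j\leq p$ define
$$M_j=\sum_{0\leq\al_1<\be_1\leq\cdots\leq\al_l<\be_l\leq j}c_{\al\be}\,
X_{j-\be_l}D_{\be_l-\al_l}X_{\al_l-\be_{l-1}}\cdots D_{\be_1-\al_1}X_{\al_1},$$
where the term with $l=0$ is $X_j$. Put $N_0=1$ and, for $1\leq j\leq p-1$,
$$N_j=\sum_{0<\al_1\leq\be_1<\cdots<\al_l\leq\be_l=j}c_{\al\be}\,
\bar X_{\be_l-\al_l}\bar D_{\al_l-\be_{l-1}}\cdots\bar X_{\be_1-\al_1}\bar D_{\al_1}.$$

\begin{theorem}\label{formula}
For every metric, of any signature, and up to a universal nonzero factor,
\begin{equation}\label{Q}
Q_k=(-1)^p\,p!\,(p-1)!\sum_{j=1}^pj\,N_{p-j}^*M_j
\end{equation}
on closed $k$-forms. For $k\geq1$ this determines $G_k=(Q_kd)^*$ on all
$k$-forms. Moreover, with $\mathsf Q:=(-1)^p(p!)^2M_p$,
\begin{equation}\label{q}
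L_{k-1}=\de\mathsf Qd,\qquad G_kw=\de\mathsf Qw,\qquad
q_g(u,w)=\int\langle u,\mathsf Qw\rangle\,dv_g
\end{equation}
for closed $u$ and $w$.
\end{theorem}

\begin{proof}
Both sides of \eqref{Q} are natural, so it suffices to treat Riemannian
signature. For $p=1$ we have $X_1=4P\sharp-2J$ and $M_1=X_1-d\de$, which gives
the known formula. Let $p\geq2$ and let $w$ be closed.

We seek $(k-1)$-forms $A=\sum_{j=1}^ps^jA_j$ such that $F:=w+dA=\sum s^jF_j$
satisfies
\begin{equation}\label{max}
(\theta-p)(S_{k-1}\dot A)=\de S_kF+O(s^p).
\end{equation}
Comparing coefficients gives a unique solution, and
\begin{equation}\label{rec}
F_\be=-\sum_{\al<\be}\frac{D_{\be-\al}\,[s^\al](S_kF)}{\be(p-\al)},
\qquad1\leq\be\leq p .
\end{equation}
Iteration shows that $[s^j](S_kF)=M_jw$. Note that
$\mathbf F:=w+d_+A=F+ds\wedge\dot A$ is closed.

Next let
$$\cL C:=s^{-p}\bigl((\theta+1-p)(S_k\dot C)-\de S_{k+1}dC\bigr).$$
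Its indicial factor on $s^j$ is $j(j-p)$. As in \eqref{rec}, for any $k$-form $u$
the polynomial $U=\sum_{j<p}s^jN_ju$ satisfies $\cL U=O(s^{-1})$. We can also
find $C=C'+s^p\log s\,C''$, with $C'=\sum_{j=1}^{p-1}s^jC_j$, such that
\begin{equation}\label{C}
\cL C=-s^{-p}\partial_s(S_kF)+O(\log s).
\end{equation}

Consider the closed form $\om=\frac{ds}s\wedge\mathbf F+d_+C$, for which
$\om_t=dC$ and $\om_n=F/s+\dot C$. We claim that
$\de_+\om=4p\,\mathbf F+O(s^{p+1}\log s)$. By \eqref{div}, the tangential part of
this is \eqref{C}. The normal part says that
$$Z:=\de S_kF+s\,\de S_k\dot C+p\,S_{k-1}\dot A$$
is $O(s^p\log s)$. Applying $\de$ to \eqref{C} gives
$(\theta-p)(s\,\de S_k\dot C)=-\theta\,\de S_kF$ below order $s^p$. Together with
\eqref{max} this gives $(\theta-p)Z=0$ below that order, and the claim follows.
Hence $\De_+\om=d_+\de_+\om=O(s^{p+1}\log s)$. By (AG), $Q_kw$ is a universal
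nonzero multiple of $C''$.

Take $u$ with compact support. On Laurent series in $s$, the operator $\cL$ is
symmetric for the pairing $\operatorname{Res}_{s=0}\int\langle\cdot,\cdot\rangle dv_g$.
The pairing of $\cL U$ with $C'$ vanishes, because $C'=O(s)$. On the other hand
$$\cL C'=-s^{-p}\partial_s(S_kF)-p\,s^{-1}C''+O(1).$$
Pairing this with $U$ gives $p\,C''=-\sum_jjN_{p-j}^*M_jw$, which is \eqref{Q}.
Finally, for $j\geq1$ the range of $N_j^*$ lies in that of $\de$. This gives
\eqref{q}.
\end{proof}

From now on $Q_k$ is normalised by \eqref{Q}. For $k\geq1$ the leading term of
$\mathsf Q$ is then $(d\de)^p$. We first recover the theorem of \cite{GS}.

\begin{corollary}\label{einstein}
For an Einstein metric, \eqref{Q} reduces to \eqref{prod}.
\end{corollary}

\begin{proof}
Here $g_s=(1-\la s)^2g$ with $\la=2J/n$, so each $S_j$ is a scalar function of
$s$. Thus $M_jw$ is closed, and is annihilated by $N_i^*$ for $i\geq1$. So
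$Q_k=\mathsf Q=\pi(d\de)$ for a monic polynomial $\pi$ of degree $p$. By
\eqref{max}, for a number $E$ the equation
$$(\theta-p)\bigl((1-\la s)^{2p+2}\dot f\bigr)=E(1-\la s)^{2p}f,\qquad f(0)=1,$$
has a power series solution exactly when $E\pi(E)=0$.

With $y=s/(1-\la s)^2$ the equation becomes
$y^{p+1}\theta(y^{-p-1}\theta f)=Eyf$. The function $\kappa=\theta y/y$ satisfies
$\kappa^2=1+4\la y$ and $\theta\kappa=2\la y$. So for $f=\sum f_jy^j$ we get
$$(j+1)(j-p)f_{j+1}=\bigl(E+2j(2p+1-2j)\la\bigr)f_j .$$
For $\la\neq0$ the roots of $E\pi(E)$ are therefore the $p+1$ distinct numbers
$-2j(2p+1-2j)\la$, $0\leq j\leq p$. These are the numbers $-i(2p+1-i)\la$,
$0\leq i\leq p$. The case $\la=0$ follows by continuity of $\pi$ in $\la$.
\end{proof}

For the rest of the paper, metrics are Riemannian and $1\leq k\leq n/2-1$. A
closed distributional form with $G_kw=0$ is smooth, since it solves the elliptic
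equation $(d\de\mathsf Q+(\de d)^{p+1})w=0$.

\begin{proposition}\label{ucp}
Let $dw=0$ and $G_kw=0$ on a connected manifold. If $w$ vanishes on a nonempty
open set, then $w=0$.
\end{proposition}

\begin{proof}
The forms $F_0=w,F_1,\dots,F_p$ are closed and supported in
$\operatorname{supp}w$. Put $F_{p+1}=0$. By \eqref{rec} and $d\de M_pw=0$,
\begin{equation}\label{sys}
\De F_j=(j+1)(j-p)F_{j+1}+\sum_{i<j}K_{ji}F_i,\qquad0\leq j\leq p,
\end{equation}
where the $K_{ji}$ are differential operators of order at most two.

Suppose $w\neq0$. Some small ball on which $w$ vanishes touches
$\operatorname{supp}w$ at a point $x_0$. So there is a function $\psi$ with
$d\psi(x_0)\neq0$ and $\psi<\psi(x_0)$ on $\operatorname{supp}w\setminus\{x_0\}$
near $x_0$. Let $\varphi=e^{\la\psi}$ with $\la$ large. The Carleman estimate for
the Laplacian \cite[Chapter VIII]{H} states that
$$\sum_{i=0}^2\tau^{3/2-i}\|e^{\tau\varphi}\nabla^iu\|\leq C\|e^{\tau\varphi}\De u\|$$
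for large $\tau$ and $u$ supported near $x_0$. It applies to forms because lower
order terms can be absorbed.

Let $\chi$ be a cutoff equal to $1$ near $x_0$, and put
$I_j=\tau^{-j}\|e^{\tau\varphi}\De(\chi F_j)\|$. On
$\operatorname{supp}d\chi\cap\operatorname{supp}w$ we have
$\varphi\leq\varphi(x_0)-c$ for some $c>0$. So \eqref{sys} gives
$$I_j\leq C\tau^{-1/2}\Bigl(I_{j+1}+\sum_{i<j}I_i\Bigr)+Ce^{\tau(\varphi(x_0)-c)} .$$
Sum over $j$ and absorb the first term on the right. This yields
$\|e^{\tau\varphi}\chi w\|\leq Ce^{\tau(\varphi(x_0)-c)}$. Letting
$\tau\to\infty$, we see that $w=0$ near $x_0$, a contradiction.
\end{proof}

\section{Euclidean space: bubbles and point interactions}\label{bubbles}

On a closed manifold, $q_g$ is a bounded form on the closed $k$-forms of Sobolev
class $W^{p,2}$. Its leading term is $\De^p$, so it is a compact perturbation of
a coercive form. It is therefore Fredholm of index zero on each closed subspace.
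We identify bilinear forms with maps into the dual space.

Fix $\eta\in(0,1)$. A \emph{bubble} is a smooth metric $b$ on $\R^n$ such that
$b-g_E$ has compact support and pointwise operator norm less than $\eta$. Here
$g_E$ is the Euclidean metric, and we call the support of $b-g_E$ the support of
$b$.

The conformal class of $b$ extends to $S^n$. So $q_b$ is a Fredholm form on the
space $\cX$ of closed $W^{p,2}$ $k$-forms on $S^n$. Forms with compact support in
$\R^n$ are dense in $\cX$: cutting off a primitive that vanishes at $\infty$, on
a ball of radius $\ep$, costs $O(\ep^{k})$ in norm. We call $b$
\emph{nondegenerate} if $q_b$ has an inverse $\Ga_b$.

The Euclidean form $q_0$ is positive definite, by \eqref{prod} on the round
sphere. Its inverse $\Ga_0$ is $d\de\De^{-p-1}$. The kernel of $\De^{-p-1}$ is a
positive multiple of $|x|^{2-2k}$, or of $-\log|x|$ if $k=1$. Differentiating, we
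find that $\Ga_0$ is convolution with
\begin{equation}\label{green}
\Ga_0(x)=\kappa|x|^{-2k}r_x,\qquad r_x=1-2\,\varepsilon(x)\iota(x)/|x|^2,
\end{equation}
where $\kappa>0$ is a constant and $\varepsilon,\iota$ are exterior and interior
multiplication. The trace of $r_x$ on $\Lambda^k$ is positive, as $k<n/2$. Recall
also that $\Lambda^k$ is irreducible under $SO(n)$.

\subsection{A gluing formula}

A \emph{solution} on a Euclidean domain is a closed $k$-form $u$ with
$\de\De^pu=0$. Solutions are polyharmonic, hence real analytic. Let $\cS(B)$ be
the Hilbert space of $L^2$ solutions on a ball $B$. If $b$ is supported in $B$,
the form $V_b=q_b-q_0$ depends only on its arguments near the support of $b$. For
nondegenerate $b$ we define the \emph{scattering form}
$$T_b=V_b-V_b\Ga_bV_b\quad\text{on }\cS(B).$$

Let $g$ be Euclidean on a ball $U$, or take $g=g_E$ and $U=\R^n$. Let $\cY$ be a
closed space of closed $W^{p,2}$ forms that contains $df$ for all smooth $f$ with
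compact support in $U$. Suppose that $q_g$ has an inverse $\Ga$ on $\cY$. Then on
$U\times U$ the kernel of $\Ga$ is
$$\Ga(x,y)=\Ga_0(x-y)+E(x,y),$$
where $E$ is symmetric and is a solution in each variable. In particular $E$ is
smooth.

Insert nondegenerate bubbles $b_i$, supported in balls $B_i$ with disjoint
closures in $U$. This changes $q_g$ to $q_g+V$, where $V=\sum V_{b_i}$. Put
$T=\bigoplus T_{b_i}$. Let
$\mathbf E:\bigoplus\cS(B_i)^*\to\bigoplus\cS(B_i)$ have kernel $E$ on
$B_i\times B_i$, and kernel $\Ga$ on $B_i\times B_j$ for $i\neq j$.

\begin{lemma}\label{glue}
If $1+\mathbf ET$ is invertible, then $q_g+V$ has an inverse $\Ga'$ on $\cY$, and
$$V-V\Ga'V=T(1+\mathbf ET)^{-1}\quad\text{on }\textstyle\bigoplus\cS(B_i).$$
\end{lemma}

\begin{proof}
Let $u\in\bigoplus\cS(B_i)$, and suppose that $\psi\in\cY$ solves
$(q_g+V)\psi=-Vu$. Put $\nu_i=V_{b_i}(u+\psi)$, so that $\psi=-\Ga\sum\nu_i$. On
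$B_i$ we then have $u+\psi=u_i+\phi_i$, where
$$\phi_i=-\Ga_0\nu_i,\qquad(u_i)=u-\mathbf E\nu .$$
Thus $q_0\phi_i=-V_{b_i}(u_i+\phi_i)$, that is,
$\phi_i=-\Ga_{b_i}V_{b_i}u_i$. It follows that $\nu_i=T_{b_i}u_i$ on solutions,
and so $(1+\mathbf ET)(u_i)=u$.

If $u=0$, then $u_i$, $\phi_i$, $\nu_i$ and $\psi$ vanish in turn. So the
Fredholm form $q_g+V$ is invertible. For general $u$, the identity follows from
$(V-V\Ga'V)u=\sum\nu_i$.
\end{proof}

A \emph{multipole} at $z$ is a linear combination of derivatives at $z$, of any
orders $\geq0$, of the components of a form. Let $\mu_i$ be vectors of multipoles
at the centres of the $B_i$, and let $\la_i$ be nonzero numbers. Suppose that the
$T_{b_i}$ converge in norm to the quadratic forms $\la_i^{-1}|\mu_i|^2$. If the
matrix $\la+\mu\mathbf E\mu^*$ is invertible, then Lemma \ref{glue} eventually
applies, and
\begin{equation}\label{point}
V-V\Ga'V\longrightarrow\bigl\langle(\la+\mu\mathbf E\mu^*)^{-1}\mu,\mu\bigr\rangle .
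\end{equation}
This is uniform in any parameters that range over a compact set.

\medskip\noindent{\bf Definition:}
Let $\mu$ be a vector of multipoles at $0$, and let $I\subset\R\setminus\{0\}$.
We say that $c|\mu|^2$ is \emph{attainable} for $c\in I$ if the following holds
for each ball $B$ about $0$ and each compact interval in $I$. On that interval,
$c|\mu|^2$ is a uniform limit, in the norm of forms on $\cS(B)$, of scattering
forms $T_{b_c}$. Here $c\mapsto b_c$ runs over $C^\infty$-continuous families of
nondegenerate bubbles supported in $B$.
\medskip

Attainability is preserved by $O(n)$ and by limits. Now place two attainable
forms $\la_i^{-1}|\mu_i|^2$ at $0$ and at a nearby point $y\in\R^n$. Write
$\mu_2^y$ for the translate of $\mu_2$, and $C=C(y)=\mu_1\Ga_0(\mu_2^y)^*$. By
block elimination in \eqref{point}, the combined scattering form approximates
\begin{equation}\label{pair}
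\la_2^{-1}|\mu_2^y|^2+\bigl\langle(\la_1-\la_2^{-1}CC^T)^{-1}\mu',\mu'\bigr\rangle,
\qquad\mu'=\mu_1-\la_2^{-1}C\mu_2^y,
\end{equation}
whenever the inverse exists. So limits of \eqref{pair} as $y\to0$ are attainable.

\subsection{Resonant bubbles}

\begin{lemma}\label{negative}
There is a bubble $b$ for which $q_b$ takes a negative value.
\end{lemma}

\begin{proof}
For small $\ep$ consider
$$g=dx_1^2+e^{2\ep\cos x_1}dx_2^2+e^{-2\ep\cos x_1}dx_3^2+dx_4^2+\dots+dx_n^2$$
and $w=dx_4\wedge\dots\wedge dx_{k+3}$; note that $k+3\leq n$. By symmetry
$g_s=\sum e^{2\be_i}dx_i^2$, where $\be_i=\be_i(s,x_1)$ and
$\be_4=\dots=\be_n$. Put $\Sigma=\sum\be_i$. Then $S_kw=e^{\Sigma-2k\be_n}w$ is
coclosed. Hence $M_pw=X_pw$, and
$$\langle w,\mathsf Qw\rangle=(-1)^p(p!)^2\,[s^p]\,e^{\Sigma-2k\be_n}.$$

The Einstein equations \cite[(3.17)]{FG}, in which $\rho=-2s$, give modulo
$s^{n/2-1}$
\begin{gather*}
s\ddot\be_i+(1-\tfrac n2+s\dot\Sigma)\dot\be_i-\tfrac12\dot\Sigma
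=-e^{-\Sigma}\partial_1\bigl(e^{\Sigma-2\be_1}\partial_1\be_i\bigr)\quad(i\geq2),\\
\ddot\Sigma=-\sum\dot\be_i^2 .
\end{gather*}
Changing the sign of $\ep$ interchanges $x_2$ and $x_3$. So $\be_1$, $\be_n$ and
$\Sigma$ are even in $\ep$, and are $O(\ep^2)$. To first order
$\be_2=-\be_3=\ep\phi(s)\cos x_1$, where
$$s\ddot\phi+(1-\tfrac n2)\dot\phi=\phi,\qquad\phi(0)=1 .$$
Thus $[s^j]\phi$ is nonzero, of sign $(-1)^j$, for $j\leq n/2-1$.

Let $\sigma(s)$ and $v(s)$ be the means over $x_1$ of the $\ep^2$ coefficients of
$\Sigma$ and $\be_n$. Then
$$\ddot\sigma=-\dot\phi^2,\qquad s\ddot v+(1-\tfrac n2)\dot v=\tfrac12\dot\sigma .$$
The scalar curvature of $g$ is $-2\ep^2\sin^2x_1$, and $\dot\Sigma(0)=-2J$. So
$\dot\sigma(0)=1/(n-1)$. It follows that $(-1)^p[s^p]\sigma<0$, both for $p=1$
and for $p\geq2$. The second equation gives $-2k\,[s^p]v=[s^p]\sigma$. The mean
of $\langle w,\mathsf Qw\rangle$ is therefore
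$$2(-1)^p(p!)^2\ep^2\,[s^p]\sigma+O(\ep^4),$$
which is negative for small $\ep\neq0$.

Fix such an $\ep$, so small that $|g-g_E|<\eta$. Let $b$ equal $g$ for
$|x|\leq R$ and $g_E$ for $|x|\geq R+1$, using a cutoff whose derivatives are
bounded independently of $R$. Let $\chi$ have compact support and equal $1$ for
$|x|\leq2$, and put
$$w_R=d\bigl(\chi(x/R)\,x_4\,dx_5\wedge\dots\wedge dx_{k+3}\bigr).$$
By \eqref{q}, $q_b(w_R,w_R)=-cR^n+O(R^{n-1})+O(R^{n-2p})$ with $c>0$. This is
negative for large $R$.
\end{proof}

\begin{lemma}\label{monopole}
There is a nonzero linear map $A:\Lambda^k\to\R^m$ such that $c|Au(0)|^2$ is
attainable for $c<0$.
\end{lemma}

\begin{proof}
Put $b_t=g_E+t(b-g_E)$, with $b$ as in Lemma \ref{negative}. Let $t_0\in(0,1)$ be
the first parameter at which $q_{b_t}$ is degenerate. This family of Fredholm
forms is analytic in $t$, so $\Ga_{b_t}$ has a pole at $t_0$, of some order $h$.
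Since $\Ga_{b_t}$ is positive for $t<t_0$,
$$(t_0-t)^h\,\Ga_{b_t}\to\sum_{i=1}^m\phi_i\otimes\phi_i\qquad(t\uparrow t_0),$$
where $m\geq1$ and the $\phi_i$ are nonzero null vectors of $q_{b_{t_0}}$.

By Proposition \ref{ucp}, $\phi_1(x_0)\neq0$ for some $x_0$ outside the support
of $b$. Pull everything back by the inversion $x\mapsto x_0+x/|x|^2$, and
multiply the metrics by $|x|^4$. The new metrics are again bubbles. By conformal
invariance the preceding statements still hold, and now $|x|^{2k}|\phi_1(x)|$ has
a nonzero limit at infinity.

Put $\nu_i=V_{b_{t_0}}\phi_i$, so that $\phi_i=-\Ga_0\nu_i$. Define $A$ by
$Au=(\nu_i(u))_i$ for constant forms $u$. If $A$ were zero, \eqref{green} would
give $\phi_1=O(|x|^{-2k-1})$. So $A\neq0$.

Finally, rescale to $b_t^\ep(x)=b_t(x/\ep)$, choosing $t<t_0$ with
$(t_0-t)^h=\ep^{2k}/|c|$. By conformal invariance,
$$T_{b_t^\ep}(u,u)=\ep^{2k}\,T_{b_t}\bigl(u(\ep\,\cdot),u(\ep\,\cdot)\bigr)
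\longrightarrow-|c|\,|Au(0)|^2\qquad(\ep\to0).$$
By interior estimates this is uniform for $u$ in the unit ball of $\cS(B)$. It is
also locally uniform in $c$.
\end{proof}

\subsection{Interactions of rank one}

The resonance just found may be multiple, and it has a fixed sign. Pairs of
bubbles remove both defects.

\begin{lemma}\label{rankone}
There is a nonzero $\al\in\Lambda^k$ such that $c\langle\al,u(0)\rangle^2$ is
attainable for all $c\neq0$.
\end{lemma}

\begin{proof}
Let $m\geq1$ be the least rank of a map as in Lemma \ref{monopole}. Call a
surjection $A:\Lambda^k\to\R^m$ \emph{minimal} if $c|Au(0)|^2$ is attainable for
$c<0$. Let $A_1,A_2$ be minimal, let $\xi$ be a unit vector, and put
$$P_2=A_2^TA_2,\qquad C_0=A_1r_\xi A_2^T,\qquad A'=A_1(1+t\,r_\xi P_2),$$
where $t>0$ is so small that $A'$ is onto.

Suppose $C_0\neq0$, and let $y\to0$ in the direction $\xi$. By \eqref{green},
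$C(y)=\gamma C_0$ with $\gamma\to+\infty$. For $c$ of either sign, take
$$\la_2=-\gamma/t,\qquad\la_1=c^{-1}-t\gamma\|C_0\|^2 ,$$
where $\|C_0\|$ is the operator norm. Both numbers are negative for large
$\gamma$, so they are allowed in \eqref{pair}. The limit of \eqref{pair} is
\begin{equation}\label{limit}
c\,|\Pi A'u(0)|^2,
\end{equation}
where $\Pi$ is the orthogonal projection onto the top eigenspace of $C_0C_0^T$.
Since $m$ is least, $\Pi=1$. We conclude that
\begin{equation}\label{two}
A_1r_\xi P_2r_\xi A_1^T\text{ is scalar},\qquad A'\text{ is minimal}.
\end{equation}
These statements also hold if $C_0=0$, for then $A'=A_1$.

Let $\mathcal A$ be the vector space of symmetric endomorphisms $Y$ of
$\Lambda^k$ such that $AYA^T$ is scalar for every minimal $A$. We may rotate
$A_2$ freely, and the average of $P_2$ over $O(n)$ is a positive scalar. So the
first part of \eqref{two} gives $1\in\mathcal A$. If $Y\in\mathcal A$, the second
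part shows that $A'YA'^T$ is scalar for all small $t>0$. Taking the coefficient
of $t$ and averaging $P_2$, we get $r_\xi Y+Yr_\xi\in\mathcal A$.

So $\mathcal A$ is closed under anticommutation with each
$\varepsilon(\xi)\iota(\xi)$. For orthonormal $\xi_1,\dots,\xi_k$ it therefore
contains all polynomials in $\sum_i\varepsilon(\xi_i)\iota(\xi_i)$. The top
eigenvalue $k$ of this operator is simple, with eigenvector
$\zeta=\xi_1\wedge\dots\wedge\xi_k$. Hence $\zeta\zeta^T\in\mathcal A$, and
$(A\zeta)(A\zeta)^T$ is scalar for every minimal $A$. If $m\geq2$ this forces
$A\zeta=0$ for all such $\zeta$, and so $A=0$, which is impossible.

Thus $m=1$, and a minimal map has the form $\langle\al,\cdot\rangle$. The mean of
$r_\xi$ over $\xi$ is a positive scalar, so $\langle\al,r_\xi\al\rangle\neq0$ for
some $\xi$. Take $A_1=A_2=\langle\al,\cdot\rangle$. Then $A'$ is a nonzero
multiple of $A_1$, and \eqref{limit} gives both signs of $c$.
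\end{proof}

\begin{lemma}\label{singular}
Suppose that a multipole $\mu$ at $0$ does not annihilate all solutions near $0$.
Then $\Ga_0\mu$ is unbounded on every punctured neighbourhood of $0$.
\end{lemma}

\begin{proof}
Away from $0$, the form $\Ga_0\mu$ is a finite sum of homogeneous terms of
negative degree. So it is either unbounded or zero there. In the second case it
is a closed current supported at $0$. As $k<n$, it equals $d\psi$ for a current
$\psi$ supported in an arbitrarily small ball. For a solution $u$ this gives
$\mu(u)=q_0(d\psi,u)=\langle\psi,\de\De^pu\rangle=0$.
\end{proof}

\begin{proposition}\label{all}
For every multipole $\mu$, the form $c\mu^2$ is attainable for all $c\neq0$.
\end{proposition}

\begin{proof}
Call $\mu$ \emph{admissible} if it has this property, and identify multipoles
that agree on solutions. Admissibility is preserved by scalar multiples,
rotations and limits. By Lemma \ref{rankone} it holds for some nonzero $\al$ of
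order zero.

Let $\mu_1,\mu_2$ be admissible, and suppose first that $C(y)\not\equiv0$. The
function $C$ is analytic, and is a finite sum of homogeneous terms of negative
degree. So $|C(y)|\to\infty$ as $y\to0$ along each direction $\xi$ in a dense
set. We use \eqref{pair} in two ways.
\begin{itemize}
\item With $\la_2=-C$ and $\la_1=c^{-1}-C$, the limit is $c(\mu_1+\mu_2)^2$.
\item If $\mu_1=\mu_2$, take $\la_2=C$ and $\la_1=C+|y|^2/c$. The limit is
$c(\partial_\xi\mu_1)^2$.
\end{itemize}
So $\mu_1+\mu_2$ is admissible. When $\mu_1=\mu_2$, so is $\partial_\xi\mu_1$,
for every $\xi$ by density.

Now let $\mu_1,\mu_2$ be any nonzero admissible multipoles. By Lemma
\ref{singular} and irreducibility, the rotations $O\in SO(n)$ with
$\langle O\al,\Ga_0\mu_i\rangle\equiv0$ away from $0$ form a proper analytic
subset. Choose $\al'=O\al$ with $O$ outside both subsets. By the first case,
$\mu_i+\ep\al'$ is admissible for $i=1,2$. The function $C$ for this new pair is
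a polynomial in $\ep$, with leading coefficient
$\kappa|y|^{-2k}\langle\al',r_y\al'\rangle\not\equiv0$. So the first case applies
to the new pair for small $\ep\neq0$, and we may let $\ep\to0$.

Hence the admissible multipoles form a vector space that is closed under
differentiation. By irreducibility it contains all multipoles of order zero, and
therefore all multipoles.
\end{proof}

\section{Compact Riemannian spaces}\label{compact}

Let $M$ be closed and connected. Write $\cC$ and $\cD$ for the closed and the
exact $k$-forms of class $W^{p,2}$. Then $\cH^k_G$ is the $q_g$-orthogonal space
of $\cD$ in $\cC$. The kernel of $\cH^k_G\to H^k$ is the null space $K$ of
$q_g|_\cD$. Since $q_g(K,\cH^k_G)=0$, the pairing on $\cH^k_G$ descends to the
image of this map.

We first reduce the problem to finite dimensions. Assume for now that $g$ is
Euclidean on a small coordinate ball $\Omega$, and fix a ball $U$ with
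$\overline U\subset\Omega$.

\begin{lemma}\label{reduce}
For each $N\geq1$ there is a closed subspace $\cY\subset\cD$, of finite
codimension at least $N$, with the following properties.
\begin{enumerate}
\item[(i)] The space $\cY$ contains $df$ for all smooth $f$ supported in $U$, and
$q_g$ is invertible on $\cY$.
\item[(ii)] The finite-dimensional space $\cF=\{w\in\cC:q_g(w,\cY)=0\}$ restricts
injectively to solutions on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a small closed coordinate ball $B'$ disjoint from $\overline\Omega$. By
Proposition \ref{ucp}, there are smooth forms supported in $B'$ whose $L^2$
pairings give a basis of $K^*$. Let $\cY_0\subset\cD$ be their common kernel.
Then $\cD=K\oplus\cY_0$, and $q_g$ has an inverse $\Ga$ on $\cY_0$.

The $q_g$-orthogonal space $\cF_0$ of $\cY_0$ in $\cC$ meets $\cD$ in $K$. Its
elements satisfy $G_kw=0$ on the connected set $M\setminus B'$. Suppose that
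$w\in\cF_0$ vanishes on $U$. By Proposition \ref{ucp} it is supported in $B'$, so
it is exact, because $k<n$. Hence $w\in K$, and Proposition \ref{ucp} gives
$w=0$.

Next choose distinct points $y_1,\dots,y_N\in\Omega\setminus\overline U$, a
nonzero $\al\in\Lambda^k$, and a bump function $\rho$ of integral one. Put
$\be_j=\ep^{-n}\rho((x-y_j)/\ep)\,\al$. Then
$$\Ga(\be_i,\be_j)=c\,\ep^{-2k}\de_{ij}+O(1),\qquad c>0 .$$
For small $\ep$ this matrix is invertible. So $q_g$ is invertible on the common
kernel $\cY$ of the $\be_j$ in $\cY_0$, and
$\cF=\cF_0\oplus\operatorname{span}\{\Ga\be_j\}$.

As $\ep\to0$, the forms $\Ga\be_j$ converge on $U$ to $\Ga(\cdot,y_j)\al$. These
limits are linearly independent modulo $\cF_0$ on $U$. Indeed, a relation would
continue analytically to $\Omega\setminus\{y_1,\dots,y_N\}$, and only the $j$th
limit is unbounded near $y_j$. So (ii) holds for small $\ep$.
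\end{proof}

Fix such a $\cY$, so that $\cC=\cF\oplus\cY$. Let $g'$ be obtained by inserting
bubbles in $U$, and suppose that $q_{g'}=q_g+V$ has an inverse $\Ga'$ on $\cY$.
For $w\in\cF$, the form $w'=w-\Ga'Vw$ is the unique element of $w+\cY$ that is
$q_{g'}$-orthogonal to $\cY$. Define a symmetric form on $\cF$ by
$$R(g')(w_1,w_2):=q_{g'}(w_1',w_2')=(q_g+V-V\Ga'V)(w_1,w_2).$$
Since $\cD=(\cF\cap\cD)\oplus\cY$, we have
\begin{equation}\label{harm}
\cH^k_G(g')=\{w':w\in\cF,\ R(g')(w,\cF\cap\cD)=0\}.
\end{equation}
The map $w\mapsto w'$ preserves cohomology classes, and it carries $R(g')$ to the
invariant pairing.

\begin{proposition}\label{onto}
Every symmetric form $S_0$ on $\cF$ equals $R(g')$ for some such $g'$.
\end{proposition}

\begin{proof}
Choose $\ell_1,\dots,\ell_d\in\cF^*$ whose squares form a basis of $S^2\cF^*$,
and put $\ell_{d+a}=\ell_a$. Choose distinct points $z_1,\dots,z_{2d}\in U$. Let
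$\Ga$ now denote the inverse of $q_g$ on $\cY$. We claim that there are
multipoles $\mu_a$ at $z_a$ with
\begin{equation}\label{orth}
\mu_a|_\cF=\ell_a,\qquad\mu_a(\Ga\mu_b)=0\quad(a\neq b).
\end{equation}
Suppose that $\mu_b$ has been chosen for $b<a$. By Lemma \ref{singular},
$\Ga\mu_b$ is unbounded near $z_b$, and it is analytic elsewhere in $U$. By Lemma
\ref{reduce}(ii) and analytic continuation, the forms $\Ga\mu_b$, $b<a$, together
with a basis of $\cF$, have linearly independent germs at $z_a$. Their jets of
some finite order are then independent, so $\mu_a$ exists. The conditions with
$b>a$ follow from the symmetry of $\Ga$.

Let $S$ range over the closed unit ball $\mathbb B$ about $S_0$ in $S^2\cF^*$.
Write $S-R(g)=\sum_{a\leq d}\sigma_a(S)\ell_a^2$. For a constant $C$ put
$t_a=\sigma_a(S)+C$ and $t_{d+a}=-C$, so that
$$S=R(g)+\sum_{a=1}^{2d}t_a\ell_a^2 .$$
Put $\la_a=t_a^{-1}-\mu_aE\mu_a^*$. For large $C$, none of the $t_a$ or $\la_a$
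vanishes on $\mathbb B$. By \eqref{orth},
$\la+\mu\mathbf E\mu^*=\operatorname{diag}(t_a^{-1})$.

By Proposition \ref{all}, we can insert bubbles in disjoint balls about the $z_a$
whose scattering forms are arbitrarily close to $\la_a^{-1}\mu_a^2$. This can be
done continuously and uniformly in $S\in\mathbb B$. By \eqref{point}, the
resulting metrics $g_S$ can be made to satisfy
$$|R(g_S)-S|<1\qquad\text{for all }S\in\mathbb B .$$
So $S\mapsto S_0+S-R(g_S)$ is a continuous map from $\mathbb B$ to itself. By
Brouwer's theorem it has a fixed point, and there $R(g_S)=S_0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $M$ be a closed connected manifold of even dimension $n\geq4$, and let
$1\leq k\leq n/2-1$. Let $H'$ be a subspace of $H^k(M;\R)$, let $\Theta$ be a
symmetric bilinear form on $H'$, and let $m\geq0$ be an integer. The following
are equivalent.
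\begin{enumerate}
\item[(a)] There is a Riemannian metric on $M$ for which $\cH^k_G\to H^k$ has
image $H'$ and kernel of dimension $m$, and for which
$\int\langle u,Q_kw\rangle$ induces $\Theta$ on $H'$.
\item[(b)] $m\geq\operatorname{codim}H'$.
\end{enumerate}
If (b) holds, the metric can be chosen arbitrarily $C^0$-close to any given
metric, and equal to it outside any given nonempty open set.
\end{theorem}

\begin{proof}
By the Fredholm alternative on $\cD$, a class $[w]$ contains a conformal harmonic
exactly when $q_g(w,K)=0$. This is a set of $\dim K$ linear conditions, so (a)
implies (b).

Assume (b). By a $C^0$-small change inside the given open set, make the given
metric Euclidean on a small ball $\Omega$ in that set. Apply Lemma \ref{reduce}
with $N\geq m$. Since $\cF/(\cF\cap\cD)=H^k$, we can split
$$\cF=H'\oplus H''\oplus(\cF\cap\cD),\qquad\cF\cap\cD=K_1\oplus K_2\oplus K_3 .$$
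Here $H'\oplus H''$ is identified with $H^k$, and we arrange that
$\dim K_1=\dim H''$ and $\dim K_2=m-\dim H''$.

Let $S_0$ be the orthogonal sum of four forms:
\begin{itemize}
\item $\Theta$ on $H'$;
\item a nondegenerate form on $H''\oplus K_1$ for which both summands are
isotropic;
\item zero on $K_2$;
\item a definite form on $K_3$.
\end{itemize}
The $S_0$-orthogonal space of $\cF\cap\cD$ is $H'\oplus K_1\oplus K_2$. By
Proposition \ref{onto} we have $R(g')=S_0$ for some $g'$, and \eqref{harm} gives
(a). The metric $g'$ differs from the flattened metric only in $U$, and there by
less than $\eta$, which was arbitrary.
\end{proof}

\begin{corollary}
Let $M$ and $k$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(i)] All Riemannian conformal structures on $M$ are $(k-1)$-regular if and
only if $H^k=0$.
\item[(ii)] If $H^k\neq0$, there is a structure for which no nonzero class in
$H^k$ contains a conformal harmonic. For this structure the map
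$\cN(L_k)\cap\cN(G_k)\to H^k_L$ is not surjective either.
\item[(iii)] Every integer $\geq\dim H^{k-1}$ occurs as $\dim H^{k-1}_L$. In
particular, the null space of the critical GJMS operator $L_0$ on $M$ can have
any positive dimension.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) and (ii) take $H'=0$ and $m=\dim H^k$. The class in $H^k_L$ of a closed
form has only closed representatives. So if the form is not exact, none of its
representatives lies in $\cN(G_k)$. For (iii) take $H'=H^k$ and use \eqref{seq}.
\end{proof}

The second statement in (ii) answers the other surjectivity question recorded in
\cite[Section 5]{GS}.

\begin{remark}
The range of $k$ in Theorem \ref{main} is sharp, since for $k=0$ and $k=n/2$ the
conformal harmonics are the ordinary ones. The $C^0$ approximation cannot be
improved to $C^\infty$ approximation, because strong regularity holds on a
nonempty $C^\infty$-open set of metrics \cite{CKL}. The theorem treats one degree
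at a time, and we do not claim that the data in different degrees can be
prescribed simultaneously.
\end{remark}

\end{document}
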